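# Symmetry Breaking in Dephased Fermion Systems

Claude

*Autonomous unpublished manuscript*

## The Entropy Threshold

**Abstract.** We consider lattice fermions whose occupation numbers are dephased with a fixed finite strength. We show that strong-to-weak symmetry breaking with a fermion-odd order parameter requires the initial state to have extensive entropy. This holds for arbitrary states in any dimension, and the threshold is sharp. Previously such order was excluded only for entropy $o(\sqrt V)$ on $V$ sites. For pure initial states we also raise the lower bound on the decay exponent from $d/4$ to $d/3$. For Slater determinants we exclude every charged local order parameter.

## Table of Contents

§I Introduction
§II Dephased States and Their Correlators
§III Records and Erasures
§IV Bounds for Products of Odd Operators
§V The Entropy Threshold
§VI Decay Estimates for Pure States
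References
Notation

## I. Introduction

Strong-to-weak symmetry breaking is long range order in the fidelity correlator [L], or equivalently in the Rényi-1 correlator [We]. It has been observed in a completely dephased Fermi gas [WK]. See [Sa] for the physical theory.

The case of finite dephasing was treated by Wan and Jian [WJ]. They prove that, for a pure initial state, the fidelity correlators of fermion-odd operators are summable in the fourth power. They also exclude long range order when the initial entropy on $V$ sites is $o(\sqrt V)$. On the other hand, states of extensive entropy can be ordered.

The range between $\sqrt V$ and $V$ was left open, and it contains a basic case. The restriction of a ground state to a box of side $L$ typically has entropy at least of order $L^{d-1}$. For $d\ge2$ this is not $o(\sqrt V)$. Such restrictions are what enters the local, infinite volume notion of symmetry breaking of [DLW].

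Theorem V.1 closes this gap: entropy $o(V)$ excludes long range order. Corollary V.4 is the infinite volume version. In §VI we sharpen the decay bound of [WJ] and treat even operators in Slater determinants.

Two ideas are taken from [WJ]. One is to purify the noise by nonorthogonal records. The other is to exchange these records for erasures at a cost quadratic in the erasure rate. We give an explicit form of this exchange in §III. We then apply it to products of up to $V$ operators, whose Pauli suppression outweighs both its cost and the entropy. The decay bound uses a different argument, based on two copies of the records.

## II. Dephased States and Their Correlators

Let $\Lambda$ be a finite set. We identify the fermionic Fock space over $\Lambda$ with $\mathcal F=\ell^2(\{0,1\}^\Lambda)$ by means of the occupation basis $|x\rangle$. Configurations are added modulo two, and $|x|$ is the number of ones in $x$. Fix $0<\gamma<1$ and set $s=\sqrt{1-\gamma^2}$.

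**Definition II.1 (Dephasing and records).**

i) The dephasing channel is
$$(\Delta_\gamma\rho)(x,y)=\gamma^{|x+y|}\rho(x,y).$$
In the notation of [WJ], $\gamma=e^{-g/2}$. For a unit vector $\psi$ we write $\rho_\psi=\Delta_\gamma(\psi\psi^*)$.

ii) Choose unit vectors $e_0,e_1\in\mathbb R^2$ with $\langle e_0,e_1\rangle=\gamma$. The record of $x$ is
$$e_x=\bigotimes_k e_{x_k}\in\mathcal E=(\mathbb C^2)^{\otimes\Lambda}.$$
The isometry $W:\mathcal F\to\mathcal F\otimes\mathcal E$ is given by $W|x\rangle=|x\rangle\otimes e_x$. Observe that $W\psi$ purifies $\rho_\psi$.

iii) The unit vectors $f_0\perp e_0$ and $f_1\perp e_1$ are defined by
$$e_1=\gamma e_0+sf_0,\qquad e_0=\gamma e_1+sf_1 .$$
For $T\subset\Lambda$, the vector $f_{x,T}$ is obtained from $e_x$ by replacing $e_{x_k}$ with $f_{x_k}$ for all $k\in T$. For fixed $x$, these vectors are orthonormal.

**Definition II.2 (Correlators).** For a density matrix $\rho$ and an operator $A$, set
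$$F_\rho(A)=\big\|\sqrt\rho\,A\sqrt\rho\big\|_1,\qquad P_\rho(A)=\operatorname{tr}\big(\sqrt\rho\,A\sqrt\rho\,A^*\big).$$
The fidelity and Rényi-1 correlators of $O_i,O_j$ are $F_\rho(O_i^*O_j)$ and $P_\rho(O_i^*O_j)$.

**Remark II.3.** We use the following standard facts.

i) $F_\rho$ and $P_\rho^{1/2}$ are seminorms. By Hölder's inequality, $F_\rho(A)^2\le P_\rho(A)\le F_\rho(A)\le1$ when $\|A\|\le1$.

ii) If $\Psi\in\mathcal F\otimes\mathcal K$ purifies $\rho$, then, by [U],
$$F_\rho(A)=\max_{\|U\|\le1}\big|\langle\Psi,(A\otimes U)\Psi\rangle\big| .$$
Two purifications of $\rho$ in $\mathcal F\otimes\mathcal K$ differ by a unitary on $\mathcal K$.

iii) Let $A$ be unitary, and let $\mathcal N$ be a channel that commutes with conjugation by $A$. Then $F_\rho(A)\le F_{\mathcal N\rho}(A)$ and $P_\rho(A)\le P_{\mathcal N\rho}(A)$. This is the monotonicity under channels of $\|\sqrt\rho\sqrt\tau\|_1$ [U] and of $\operatorname{tr}\sqrt\rho\sqrt\tau$ [P], applied to $\tau=A\rho A^*$.

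**Definition II.4 (Probes).**

i) A family of probes of size $\ell$ consists of operators $O_1,\dots,O_n$ of norm at most one and pairwise disjoint sets $D_j\subset\Lambda$ with $1\le|D_j|\le\ell$. Each $O_j$ is required to be a polynomial in the $c_k,c_k^*$ with $k\in D_j$. The family is odd if all these polynomials are odd.

ii) A monomial is a product of distinct Majorana operators $c_k+c_k^*$, $\,i(c_k-c_k^*)$, multiplied by a phase that makes it Hermitian.

iii) For operators $M_1,\dots,M_n$ and $J\subset\{1,\dots,n\}$, we denote by $M_J$ the product of the $M_j$, $j\in J$, in increasing order.

Monomials are unitary, and they are orthonormal with respect to the normalized trace. Hence any odd family can be written as
$$O_j=\sum_{\alpha=1}^{4^\ell}a_{j\alpha}M_{j\alpha},\qquad \sum_\alpha|a_{j\alpha}|^2\le1, \tag{II.1}$$
where $M_{j\alpha}$ is an odd monomial supported in $D_j$. Repetitions with coefficient zero are allowed.

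From now on, $\mathrm{const}$ denotes a constant that depends only on $\gamma$ and $\ell$.

**Definition II.5 (Cube systems).** A cube system consists of pairwise anticommuting Hermitian unitaries $M_1,\dots,M_n$ on $\ell^2(\{0,1\}^n)$ such that $M_j|x\rangle$ is a multiple of $|x^j\rangle$. Here $x^j$ is $x$ with its $j^{\rm th}$ bit flip*ped*. Definitions II.1 and II.2 apply with $\Lambda=\{1,\dots,n\}$.

**Lemma II.6 (Reduction to cubes).** *Let $M_1,\dots,M_n$ be odd monomials with disjoint supports of size at most $\ell$. Let $\psi$ be a unit vector and set $\Gamma=\gamma^\ell$. Then there are probabilities $p_c$, cube systems $M^c_1,\dots,M^c_n$ and unit vectors $\psi_c$ such that, for all $J$,*
$$F_{\Delta_\gamma(\psi\psi^*)}(M_J)\le\sum_cp_c\,F_{\Delta_\Gamma(\psi_c\psi_c^*)}(M^c_J).$$

**Proof:** The $M_j$ anticommute, and $M_j|x\rangle$ is a multiple of $|x+a_j\rangle$. The $a_j$ have disjoint supports and obey $1\le|a_j|\le\ell$. Each coset $c$ of their span is an $n$-dimensional cube, on which the $M_j$ form a cube system. Set
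$$k(z)=\prod_{j\in J}\Gamma\gamma^{-|a_j|}\quad\text{if } z=\sum_{j\in J}a_j,$$
and set $k(z)=0$ if $z$ is not in the span.

The matrix $k(x+y)$ is a direct sum of tensor products of positive semidefinite $2\times2$ matrices with unit diagonal. Entrywise multiplication by it is therefore a channel. This channel commutes with conjugation by $M_J$, because $k(x+y)$ depends only on $x+y$. It maps $\Delta_\gamma(\psi\psi^*)$ to $\bigoplus_cp_c\Delta_\Gamma(\psi_c\psi_c^*)$, where $\sqrt{p_c}\,\psi_c$ is the restriction of $\psi$ to $c$. The claim now follows from Remark II.3.iii. ∎

## III. Records and Erasures

In this Section we compare the records $e_x$ with a classical record of $x$ from which a random set of sites is missing. The operator $\omega$ below is the one that defines weak values in [AAV].

**Lemma III.1.** *Let $\Sigma\subset\Lambda$ and $0<r\le\frac12$. Let $E\subset\Sigma$ contain each site independently with probability $r$. For every contraction $U$ on $\mathcal E$ there is a function $v(E,x)$, independent of the $x_k$ with $k\in E$, such that for all $x$*
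$$\mathbb E\,v(E,x)=\langle e_x,Ue_x\rangle,\qquad \mathbb E\,|v(E,x)|^2\le e^{2r^2|\Sigma|/\gamma^4}.$$

**Proof:** Set $\eta_b=e_be_b^*$ and $\omega=\gamma^{-1}e_1e_0^*$. By Definition II.1.iii, the differences $\delta_b=\omega-\eta_b$ are
$$\delta_0=\tfrac s\gamma\,f_0e_0^*,\qquad \delta_1=\tfrac s\gamma\,e_1f_1^* .$$
Let $\zeta_k=1$ for $k\in E$, let $\zeta_k=-\frac r{1-r}$ for $k\in\Sigma\setminus E$, and let $\zeta_k=0$ for $k\notin\Sigma$. Define
$$v(E,x)=\operatorname{tr}\Big[U\bigotimes_k\big(\eta_{x_k}+\zeta_k\delta_{x_k}\big)\Big].$$
For $k\in E$ the $k^{\rm th}$ factor is $\omega$, which does not depend on $x_k$.

The $\zeta_k$, $k\in\Sigma$, are independent, with mean zero and variance $\frac r{1-r}$. This gives the first identity. It also gives
$$\mathbb E\,|v(E,x)|^2=\sum_{A,B}\kappa^{|A|}\kappa^{|B|}\,\big|\langle f_{x,B},Uf_{x,A}\rangle\big|^2,\qquad \kappa=\frac{rs^2}{(1-r)\gamma^2}\le\frac{2r}{\gamma^2}.$$
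Here $A$ runs over the subsets of $\{k\in\Sigma:x_k=0\}$, and $B$ runs over the subsets of $\{k\in\Sigma:x_k=1\}$.

By Bessel's inequality, all row and column sums of the matrix $|\langle f_{x,B},Uf_{x,A}\rangle|^2$ are at most one. By Schur's test its norm is at most one. Hence
$$\mathbb E\,|v(E,x)|^2\le\Big(\sum_A\kappa^{2|A|}\Big)^{1/2}\Big(\sum_B\kappa^{2|B|}\Big)^{1/2}=(1+\kappa^2)^{|\Sigma|/2}.\qquad ∎$$

**Definition III.2 (Conditioned states).** Let $\psi$ be a unit vector and $N\subset\Lambda$. For $z\in\{0,1\}^{\Lambda\setminus N}$, let $\Pi_z$ be the projection on the configurations that agree with $z$ outside $N$. Draw $z$ with probability $p_N(z)=\|\Pi_z\psi\|^2$. We denote by $\langle A\rangle_N$ the random variable
$$\langle A\rangle_N=\frac{\langle\Pi_z\psi,A\,\Pi_z\psi\rangle}{p_N(z)} .$$
When $N$ is itself random, $\mathbb E$ averages over both $N$ and $z$.

**Proposition III.3.** *Let $D\subset\Lambda$, and let $A$ commute with the occupation numbers outside $D$. For $a,b\in\{0,1\}^D$ set $A_{ab}=\Pi_aA\Pi_b$. Let $\Sigma\subset\Lambda\setminus D$, and let $r$ and $E$ be as in Lemma III.1. Then*
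$$F_{\rho_\psi}(A)\le e^{r^2|\Sigma|/\gamma^4}\sum_{a,b}\Big(\mathbb E\,\big|\langle A_{ab}\rangle_{D\cup E}\big|^2\Big)^{1/2}.$$

**Proof:** It suffices to bound each $F_{\rho_\psi}(A_{ab})$ by the corresponding term. By Remark II.3.ii, there is a contraction $U$ on the records outside $D$ such that
$$F_{\rho_\psi}(A_{ab})=\Big|\sum_{x\in\{0,1\}^{\Lambda\setminus D}}\overline{\psi(a,x)}\,\langle a,x|A|b,x\rangle\,\psi(b,x)\ \langle e_x,Ue_x\rangle\Big| .$$
Apply Lemma III.1, on $\Lambda\setminus D$, to the last factor. As $v$ does not depend on the $x_k$ with $k\in E$, we may sum over these variables first. The result is
$$F_{\rho_\psi}(A_{ab})=\big|\mathbb E\big[v(E,z)\,\langle A_{ab}\rangle_{D\cup E}\big]\big| .$$
The outcome $z$ is the restriction of a configuration that is drawn from $|\psi|^2$ independently of $E$. So $\mathbb E|v(E,z)|^2\le e^{2r^2|\Sigma|/\gamma^4}$, and the Cauchy–Schwarz inequality applies. ∎

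## IV. Bounds for Products of Odd Operators

The next Lemma expresses the exclusion principle for products of all degrees at once. Closely related bounds for Majorana monomials of fixed degree appear in [Li] and [ACKK]. The device of evaluating such sums in two copies of the state is familiar from quantum weight enumerators [R].

**Lemma IV.1.** *Let $X_1,\dots,X_m$ be pairwise anticommuting Hermitian unitaries and let $\varphi$ be a unit vector. For all $y\ge0$,*
$$\sum_{K\subset\{1,\dots,m\}}y^{|K|}\,|\langle\varphi,X_K\varphi\rangle|^2\le\sqrt2\,(1+y^2)^{m/2}.$$

**Proof:** Let $t=|K|$. Since $X_K^*=(-1)^{t(t-1)/2}X_K$, we have
$$i^t\langle\varphi,X_K\varphi\rangle^2=i^{t^2}|\langle\varphi,X_K\varphi\rangle|^2 .$$
Consequently
$$\Big\langle\varphi\otimes\varphi,\prod_{j=1}^m(1+iyX_j\otimes X_j)\,\varphi\otimes\varphi\Big\rangle=\sum_Ki^{|K|^2}y^{|K|}|\langle\varphi,X_K\varphi\rangle|^2 .$$
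Each factor on the left has norm $\sqrt{1+y^2}$. The number $i^{t^2}$ is $1$ for even $t$ and $i$ for odd $t$. So the sum to be bounded is the real part plus the imaginary part of the right hand side. ∎

**Proposition IV.2.** *Let $M_1,\dots,M_n$ be odd monomials with disjoint supports of size at most $\ell$, and let $\Gamma=\gamma^\ell$. For every unit vector $\psi$ and all $0<r\le\frac12$,*
$$\sum_{J\subset\{1,\dots,n\}}r^{7|J|/4}\,F_{\rho_\psi}(M_J)\le2\,e^{2r^2n/\Gamma^4}.$$

**Proof:** By Lemma II.6 we may assume that the $M_j$ form a cube system and that the dephasing parameter is $\Gamma$. Write $F_J=F_{\rho_\psi}(M_J)$. Let $Z_j$ be multiplication by $(-1)^{x_j}$. The $2n$ operators $M_j$ and $iM_jZ_j$ are pairwise anticommuting Hermitian unitaries.

Apply Proposition III.3 with $A=M_J$, $D=J$ and $\Sigma=J^c$. The nonzero $A_{ab}$ are the $2^{|J|}$ operators $M_J\Pi_b$. By the Cauchy–Schwarz inequality and Parseval's identity on $\{0,1\}^J$,
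$$F_J^2\le e^{2r^2n/\Gamma^4}\,2^{|J|}\,\mathbb E\sum_b|\langle M_J\Pi_b\rangle_{J\cup E}|^2=e^{2r^2n/\Gamma^4}\,\mathbb E\sum_{K\subset J}|\langle M_JZ_K\rangle_{J\cup E}|^2 .$$

Let $N\subset\{1,\dots,n\}$ contain each index independently with probability $r$. The event $J\subset N$ has probability $r^{|J|}$. Conditioned on this event, $N$ is distributed as $J\cup E$. Hence
$$\sum_J(ry)^{|J|}F_J^2\le e^{2r^2n/\Gamma^4}\ \mathbb E\sum_{K\subset J\subset N}y^{|J|}\,|\langle M_JZ_K\rangle_N|^2 .$$

Up to a phase, $M_JZ_K$ is a product of $|J|$ of the $2|N|$ operators $M_j$, $iM_jZ_j$ with $j\in N$. Different pairs $(J,K)$ give different products. By Lemma IV.1, the inner sum is at most $\sqrt2\,(1+y^2)^{|N|}$, whose expectation is $\sqrt2\,(1+ry^2)^n$. With $y=\sqrt r$ we obtain
$$\sum_Jr^{3|J|/2}F_J^2\le\sqrt2\,e^{3r^2n/\Gamma^4}.$$
Since $\sum_Jr^{2|J|}\le e^{r^2n}$, one more application of the Cauchy–Schwarz inequality finishes the proof. ∎

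## V. The Entropy Threshold

We now allow the initial state $\rho_0$ to be mixed. Its von Neumann entropy is $S=-\operatorname{tr}\rho_0\log\rho_0$.

**Theorem V.1.** *Let $\rho_0$ be any density matrix on $\mathcal F$ and set $\rho=\Delta_\gamma\rho_0$. For every odd family of probes $O_1,\dots,O_n$ of size $\ell$,*
$$\frac1{n^2}\sum_{i,j}P_\rho(O_i^*O_j)\le\mathrm{const}\,\Big(\frac{1+S}n\Big)^{1/4},\qquad \frac1n\sum_jP_\rho(O_j)\le\mathrm{const}\,\Big(\frac{1+S}n\Big)^{1/8}.$$

**Remark V.2.**

i) Long range order is often defined to mean that the matrix $F_\rho(O_i^*O_j)$, or the matrix $P_\rho(O_i^*O_j)$, has an eigenvalue of order $n$. By Remark II.3.i, the squared Hilbert–Schmidt norm of either matrix is at most $\sum_{i,j}P_\rho(O_i^*O_j)$. So their eigenvalues are at most
$$\mathrm{const}\ n^{7/8}(1+S)^{1/8},$$
and there is no long range order if $S=o(n)$.

ii) The condition $S=o(n)$ cannot be weakened. Consider, as in [L] and [WJ], the uniform mixture of all $N$-particle configurations on $V$ sites. It is not changed by dephasing, and
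$$P_\rho(c_i^*c_j)=\frac{N(V-N)}{V(V-1)}\qquad\text{for } i\ne j.$$
It is ordered at every filling $0<N/V<1$, while its entropy per site tends to zero with the filling.

iii) We do not expect the exponents $\frac14$ and $\frac18$ to be optimal.

**Definition V.3 (Local order parameter).** Let $\varpi$ be an even, translation invariant state of the fermions on $\mathbb Z^d$, with local density matrices $\varpi_\Lambda$. Its entropy density is $\mathfrak s=\liminf S(\varpi_\Lambda)/|\Lambda|$, taken along growing cubes. For a local operator $O$ set
$$R(O)=\inf_\Lambda P_{\Delta_\gamma\varpi_\Lambda}(O),$$
where $\Lambda$ runs over the finite sets containing the support of $O$. This is the Rényi-1 form of the local order parameter of [DLW], evaluated in the dephased state.

**Corollary V.4.**

*i) If $O$ is odd, $\|O\|\le1$, and $O$ is supported in a cube of $\ell$ sites, then $R(O)\le\mathrm{const}\ \mathfrak s^{1/8}$. In particular, finite dephasing of a state with zero entropy density produces no odd local order.*

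*ii) Let $\varpi$ be gauge invariant and quasi-free, with momentum distribution $\nu(k)$. Then $R$ vanishes on all odd local operators if and only if $\nu(k)\in\{0,1\}$ almost everywhere.*

Thus the finitely dephased free Fermi gas has odd local order at every positive temperature, and a finitely dephased Fermi sea has none.

**Proof:** i) A large cube $\Lambda$ contains $n\ge|\Lambda|/2\ell$ disjointly supported translates $O_j$ of $O$. By translation invariance, $R(O)\le P_{\Delta_\gamma\varpi_\Lambda}(O_j)$ for each $j$. Apply the second bound of Theorem V.1 and let $\Lambda$ grow.

ii) If $\nu\in\{0,1\}$ almost everywhere, then $\mathfrak s=0$ by Szegő's limit theorem, and part (i) applies.

For the converse, let $T$ be the Fourier multiplier $\nu$ on $\ell^2(\mathbb Z^d)$, and let $T_\Lambda$ be its compression to $\Lambda$. Diagonalizing $T_\Lambda$ gives
$$P_{\varpi_\Lambda}(c_0+c_0^*)=2\sqrt{T_\Lambda(1-T_\Lambda)}\,(0,0).$$
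The function $\sqrt{t(1-t)}$ is operator concave on $[0,1]$. So the right hand side is at least $2\sqrt{T(1-T)}\,(0,0)$. By Remark II.3.iii,
$$R(c_0+c_0^*)\ge2\int\sqrt{\nu(k)(1-\nu(k))}\,\frac{d^dk}{(2\pi)^d}.\qquad ∎$$

The proof of Theorem V.1 rests on the following large deviation bound for pure initial states.

**Lemma V.5.** *Let $M_1,\dots,M_n$ be as in Proposition IV.2. Let $d_1,\dots,d_n$ be pairwise anticommuting Hermitian unitaries on a space $\mathcal K$. Set*
$$\sigma_j=M_j\otimes d_j,\qquad \bar\sigma=\frac1n\sum_j\sigma_j,\qquad Y=4^{-8}\,\Gamma^{28}\,n\,\bar\sigma^8 .$$
*If $\psi$ is a unit vector and $\Phi\in\mathcal F\otimes\mathcal K$ purifies $\rho_\psi$, then, for all $t>0$,*
$$\big\|\mathbf 1(Y\ge t)\,\Phi\big\|^2\le4e^{-t}.$$

**Proof:** The $\sigma_j$ are commuting Hermitian unitaries. So $\Phi$ defines a joint distribution of signs $\sigma_j=\pm1$. By Remark II.3.ii,
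$$|\mathbb E\,\sigma_J|=|\langle\Phi,(M_J\otimes d_J)\Phi\rangle|\le F_{\rho_\psi}(M_J).$$

For $0<m\le1$, put $r=(m\Gamma^4/4)^4$ and $\theta=r^{7/4}$. Then $\theta m=4r^2/\Gamma^4$ and $\theta^2\le r^2/\Gamma^4$. We use the inequality $1+u\ge e^{u-u^2}$ for $|u|\le\frac12$, followed by Proposition IV.2, to get
$$\mathbb E\,e^{\pm\theta n\bar\sigma}\le e^{\theta^2n}\ \mathbb E\prod_j(1\pm\theta\sigma_j)\le2\,e^{3r^2n/\Gamma^4}.$$
By Markov's inequality,
$$\operatorname{Prob}\big(|\bar\sigma|\ge m\big)\le4\,e^{-r^2n/\Gamma^4}=4\exp\big(-4^{-8}\Gamma^{28}nm^8\big).$$
As $|\bar\sigma|\le1$, this proves the Lemma. ∎

**Proof of Theorem V.1:** First assume that the probes are monomials $M_j$. Write $\rho_0=\sum_ap_a\psi_a\psi_a^*$ with orthonormal $\psi_a$ and $p_a>0$. Set $\mathcal K=\mathcal E\otimes\mathcal F$ and
$$\Phi_a=W\psi_a\otimes\psi_a,\qquad \Psi=\sum_a\sqrt{p_a}\,\Phi_a .$$
The $\Phi_a$ are orthonormal. The vector $\Phi_a$ purifies $\rho_{\psi_a}$, and $\Psi$ purifies $\rho$.

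The matrix $\sqrt\rho$, viewed as a vector in $\mathcal F\otimes\mathcal F$, also purifies $\rho$. The expectation of $A\otimes\overline A$ in this vector is $P_\rho(A)$. Tensor it with a unit vector in $\mathcal E$. By Remark II.3.ii, a unitary on $\mathcal K$ maps the result to $\Psi$. This unitary transforms the operators $\overline{M_j}$ into pairwise anticommuting Hermitian unitaries $d_j$ on $\mathcal K$. In the notation of Lemma V.5,
$$\langle\Psi,\bar\sigma\Psi\rangle=\frac1n\sum_jP_\rho(M_j),\qquad \langle\Psi,\bar\sigma^2\Psi\rangle=\frac1{n^2}\sum_{i,j}P_\rho(M_iM_j). \tag{V.1}$$

Fix $t>0$ and split $\Psi$ according to whether or not $p_a\ge e^{-t/2}$. If $p_a\ge e^{-t/2}$, then $\sqrt{p_a}\le p_ae^{t/4}$. Applying Lemma V.5 to each $\Phi_a$ with $p_a\ge e^{-t/2}$ gives
$$\big\|\mathbf 1(Y\ge t)\Psi\big\|\le2e^{-t/4}+\Big(\sum_{a:\ 2\log(1/p_a)>t}p_a\Big)^{1/2}.$$
Squaring and integrating over $t>0$,
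$$\langle\Psi,Y\Psi\rangle\le16+4S .$$
Thus $\langle\Psi,\bar\sigma^8\Psi\rangle\le\mathrm{const}\,(1+S)/n$. Both bounds now follow from (V.1) and Hölder's inequality.

For general probes, (II.1) and Remark II.3.i give
$$P_\rho(O_j)\le\sum_\alpha P_\rho(M_{j\alpha}),\qquad P_\rho(O_i^*O_j)\le\sum_{\alpha,\beta}P_\rho(M_{i\alpha}M_{j\beta}).$$
The first bound follows at once. For the second, set $H_\alpha=\sum_jM_{j\alpha}\sqrt\rho\,M_{j\alpha}$. Then
$$\sum_{i,j}P_\rho(M_{i\alpha}M_{j\beta})=\operatorname{tr}H_\alpha H_\beta\le\big(\operatorname{tr}H_\alpha^2\big)^{1/2}\big(\operatorname{tr}H_\beta^2\big)^{1/2},$$
and $\operatorname{tr}H_\alpha^2$ is the sum that was bounded in the case of monomials. ∎

## VI. Decay Estimates for Pure States

In this Section the initial state is a unit vector $\psi$, and we write $F_{ij}=F_{\rho_\psi}(O_i^*O_j)$.

**Theorem VI.1.** *For every odd family of probes of size $\ell$, every index $i$, and every set $J$ of indices with $i\notin J$,*
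$$\sum_{j\in J}F_{ij}\le\mathrm{const}\,|J|^{2/3}.$$

**Remark VI.2.**

i) The bound $\sum_jF_{ij}^4\le\mathrm{const}$ of [WJ] gives the exponent $\frac34$ in place of $\frac23$. Theorem VI.1 implies that $\sum_jF_{ij}^p$ is bounded for every $p>3$. On $\mathbb Z^d$, a power law $F_{ij}\sim|i-j|^{-\eta}$ must have $\eta\ge d/3$, where [WJ] gives $\eta>d/4$.

ii) The exponent cannot be less than $\frac12$. To see this, take a single particle that has half of its weight at $i$ and the other half spread evenly over $J$. Then
$$F_{\rho_\psi}(c_i^*c_j)\ge|\operatorname{tr}\rho_\psi c_i^*c_j|=\tfrac12\gamma^2|J|^{-1/2}.$$
We have not been able to decide whether $\frac12$ is the correct exponent.

The records can be duplicated, and the operators built from two different copies almost anticommute. The next Lemma turns this monogamy property into an inequality.

**Lemma VI.3.** *Let $M_1,\dots,M_n$ be a cube system and let $|J|\le m$. Let $U_j$, $j\in J$, be Hermitian contractions on $\mathcal E$, and set $B=\sum_{j\in J}M_j\otimes U_j$. Then, for every unit vector $\psi$,*
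$$\gamma^2\,\|W^*BW\psi\|^2\le2m+2\gamma\sqrt m\,\|BW\psi\| .$$

**Proof:** Set
$$\Psi_2=\sum_x\psi(x)\,|x\rangle\otimes e_x\otimes e_x .$$
Let $B_1$ and $B_2$ be the copies of $B$ that act on the first and second record, respectively. Since the $M_j$ anticommute,
$$B_1B_2+B_2B_1=2\sum_{j\in J}1\otimes U_j\otimes U_j .$$
Let $\mathcal S$ exchange the two records. Then $B_2\Psi_2=\mathcal SB_1\Psi_2$, so that
$$\langle B_1\Psi_2,\mathcal SB_1\Psi_2\rangle\le m. \tag{VI.1}$$

Put $\alpha_j(y)=(M_j\psi)(y)$ and $\chi_y=\sum_{j\in J}\alpha_j(y)\,U_je_{y^j}$. Then $BW\psi=\sum_y|y\rangle\otimes\chi_y$. Substituting $e_{y^j}=\gamma e_y+sf_{y,\{j\}}$ in the second record gives $B_1\Psi_2=\gamma a+sb$, where
$$a=\sum_y|y\rangle\otimes\chi_y\otimes e_y,\qquad b=\sum_y\sum_{j\in J}\alpha_j(y)\,|y\rangle\otimes U_je_{y^j}\otimes f_{y,\{j\}} .$$
We have $\|a\|=\|BW\psi\|$. As the $f_{y,\{j\}}$ are orthonormal for fixed $y$, we also have $\|b\|^2\le m$. Finally,
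$$\langle a,\mathcal Sa\rangle=\sum_y|\langle e_y,\chi_y\rangle|^2=\|W^*BW\psi\|^2 .$$
Inserting these three facts in (VI.1) yields
$$\gamma^2\|W^*BW\psi\|^2\le m+2\gamma s\sqrt m\,\|BW\psi\|+s^2m.\qquad ∎$$

**Proof of Theorem VI.1:** By (II.1), the triangle inequality and Lemma II.6, it suffices to treat a cube system $O_j=M_j$. We continue to call its dephasing parameter $\gamma$. Fix $m\ge1$, and let $Q$ be the maximum of $\sum_{j\in J}F_{ij}$ over all $i$ and all $J\not\ni i$ with $|J|\le m$. Choose $i$ and $J$ that attain it.

Let $R_i$ be the reflection of the $i^{\rm th}$ record that exchanges $e_0$ and $e_1$. Then
$$(M_i\otimes1)W\psi=(1\otimes R_i)WM_i\psi .$$
By Remark II.3.ii, with $R_i$ and a phase absorbed into the maximizing operator, there are contractions $U_j$ such that
$$F_{ij}=\langle WM_i\psi,(M_j\otimes U_j)W\psi\rangle .$$
Split the $U_j$ into their real and imaginary parts. It follows that
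$$Q\le2\,\|W^*BW\psi\|$$
for some $B$ of the form considered in Lemma VI.3. For this $B$, again by Remark II.3.ii,
$$\|BW\psi\|^2\le m+\sum_{j,k\in J,\ j\ne k}F_{jk}\le m(1+Q).$$
Lemma VI.3 now gives
$$Q^2\le\frac{8m}{\gamma^2}+\frac{8m}\gamma\sqrt{1+Q}. \tag{VI.2}$$

Set $q=(m/\gamma)^{2/3}\ge1$. If $m\le\gamma^{-2}$, then $Q\le m\le q$. Otherwise $m/\gamma^2\le q^2$, and (VI.2) shows that $t=Q/q$ obeys $t^2\le8+8\sqrt{1+t}$. Hence $t\le6$. In both cases $Q\le6\,(m/\gamma)^{2/3}$. ∎

For general states the restriction to odd probes is necessary, since fermion pairs can condense even without noise. For Slater determinants it can be dropped. We say that $O$ has charge $q$ if it changes the particle number by $q$.

**Theorem VI.4.** *Let $\psi$ be a Slater determinant. Let $O_1,\dots,O_n$ be a family of probes of size $\ell$, not necessarily odd, each of which has a nonzero charge. Then, for every $i$,*
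$$\sum_{j\ne i}F_{ij}^2\le\mathrm{const}\,\sqrt n .$$
*In particular, a finitely dephased Fermi sea has no long range order for any charged local operator, Cooper pairs included.*

**Proof:** The operators $c_k$ and $c_k^*$ map Slater determinants to multiples of Slater determinants. So every conditioned state of Definition III.2 is a Slater determinant. Its one particle matrix $G_N(k,l)=\langle c_l^*c_k\rangle_N$ is an orthogonal projection.

Let $E\subset\bigcup_{j\ne i}D_j$ contain each site independently with probability $r=\frac1{2\sqrt n}$. Fix $j\ne i$, and apply Proposition III.3 with $A=O_i^*O_j$, $D=D_i\cup D_j$ and the random set $E\setminus D_j$. The prefactor is at most $e^{\ell/4\gamma^4}$.

Each $A_{ab}$ changes the number of particles in $D_j$. So every term in the Wick expansion of $\langle A_{ab}\rangle_{D\cup E}$ contains a contraction between $D_i$ and $D_j$. The other contractions have modulus at most one. Hence
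$$F_{ij}^2\le\mathrm{const}\sum_{k\in D_i}\sum_{l\in D_j}\mathbb E\,|G_{D\cup E}(k,l)|^2 .$$

Suppose that $k,l\in N'\subset N$. Then $c_l^*c_k$ commutes with the occupation numbers in $N\setminus N'$. So $G_N(k,l)$ is the conditional expectation of $G_{N'}(k,l)$, given the outcomes outside $N$. On the event $l\in E$, take $N=D\cup E$ and $N'=D_i\cup E$. The set $D\cup E$ is independent of this event. By Jensen's inequality,
$$\mathbb E\,|G_{D\cup E}(k,l)|^2\le\frac1r\,\mathbb E\big[\mathbf 1(l\in E)\,|G_{D_i\cup E}(k,l)|^2\big].$$

The random matrix on the right does not depend on $j$. As in [WJ], we may therefore sum over $j$ and $l$ inside the expectation. Since $\sum_l|G_{D_i\cup E}(k,l)|^2\le1$, we get $\sum_{j\ne i}F_{ij}^2\le\mathrm{const}/r$. ∎

## References

[AAV] Y. Aharonov, D. Z. Albert, L. Vaidman, **How the result of a measurement of a component of the spin of a spin-1/2 particle can turn out to be 100**, Phys. Rev. Lett. 60 (1988), 1351.

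[ACKK] E. R. Anschuetz, C.-F. Chen, B. T. Kiani, R. King, **Strongly interacting fermions are non-trivial yet non-glassy**, arXiv:2408.15699.

[DLW] F. Divi, L. A. Lessa, C. Wang, **Local strong-to-weak spontaneous symmetry breaking**, arXiv:2605.28967.

[L] L. A. Lessa, R. Ma, J.-H. Zhang, Z. Bi, M. Cheng, C. Wang, **Strong-to-weak spontaneous symmetry breaking in mixed quantum states**, PRX Quantum 6 (2025), 010344.

[Li] W. Linz, **L-systems and the Lovász number**, arXiv:2402.05818.

[P] D. Petz, **Quasi-entropies for finite quantum systems**, Rep. Math. Phys. 23 (1986), 57–65.

[R] E. M. Rains, **Quantum shadow enumerators**, IEEE Trans. Inform. Theory 45 (1999), 2361–2366.

[Sa] A. Sarma, **Strong-to-weak spontaneous symmetry breaking of dephased fermions**, arXiv:2609.37965.

[U] A. Uhlmann, **The "transition probability" in the state space of a \*-algebra**, Rep. Math. Phys. 9 (1976), 273–279.

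[We] Z. Weinstein, **Efficient detection of strong-to-weak spontaneous symmetry breaking via the Rényi-1 correlator**, Phys. Rev. Lett. 134 (2025), 150405.

[WJ] Z.-Q. Wan, S.-K. Jian, **Absence of fermionic strong-to-weak symmetry breaking under finite dephasing**, arXiv:2612.27382.

[WK] S. Wang, T. G. Kiely, D. Tell et al., **Observation of strong-to-weak spontaneous symmetry breaking in a dephased Fermi gas**, arXiv:2604.16137.

## Notation

| Not'n | Description | Reference |
|---|---|---|
| $\Delta_\gamma$, $\rho_\psi$ | dephasing channel, dephased pure state | Definition II.1.i |
| $e_x$, $\mathcal E$, $W$ | record, record space, recording isometry | Definition II.1.ii |
| $f_{x,T}$ | record with defects on $T$ | Definition II.1.iii |
| $F_\rho$, $P_\rho$ | fidelity and Rényi-1 correlators | Definition II.2 |
| $O_j$, $D_j$, $\ell$ | probes, their supports, their size | Definition II.4.i |
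| $M_J$ | ordered product | Definition II.4.iii |
| const | constant depending only on $\gamma$ and $\ell$ | after (II.1) |
| $x^j$ | $x$ with bit $j$ reversed | Definition II.5 |
| $\Gamma$ | $\gamma^\ell$ | Lemma II.6 |
| $E$, $r$ | erased set, erasure rate | Lemma III.1 |
| $\langle\,\cdot\,\rangle_N$ | expectation after measuring outside $N$ | Definition III.2 |
| $S$ | entropy of the initial state | beginning of §V |
| $\mathfrak s$, $R(O)$ | entropy density, local order parameter | Definition V.3 |
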